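\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}

\def\D{{\mathcal D}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}
\title{Monotone bounds for the firing rate of excitatory integrate-and-fire networks and the sharp threshold for blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N(t)$ be the firing rate of the nonlinear noisy leaky integrate-and-fire equation without delay, with
connectivity $b>0$ and with reset and firing potentials $0\le V_R<V_F$, and let $L=V_F-V_R$. It is shown that
$N(t)$ is the nullcline of an equation satisfied by a ratio of two tail integrals of the solution, and that
this gives monotone bounds for $N(t)$. As a consequence, if $b<L$ every solution either blows up no later than
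$t=\log (L/(L-b))$ or converges to the unique steady state like $e^{-t}$. We also prove that there is a value
$b_e>L$ such that exactly two steady states exist for $L<b<b_e$, the lower one stable and the upper one unstable,
and that all solutions blow up in finite time if and only if $b>b_e$. These properties had been conjectured from
numerical evidence; convergence was known for small $b$, and blow-up of all solutions for large $b$.
\end{abstract}

\section{Introduction}

The nonlinear noisy leaky integrate-and-fire equation is one of the basic mean-field models for large networks of
neurons \cite{BH,CCP}; see \cite{CR} for a survey. With the noise normalized to one and the resting potential at
$v=0$, the probability density $p(t,v)$ of the membrane potential $v\le V_F$ satisfies
\begin{equation}
\label{model}
\begin{array}{l}
p_t=p_{vv}+\big((v-bN(t))p\big)_v+N(t)\,\delta_{V_R},\\[4pt]
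p(t,V_F)=0,\qquad N(t)=-p_v(t,V_F),\qquad p(0,v)=p_0(v).
\end{array}
\end{equation}
Neurons fire at $V_F$ and restart at $V_R<V_F$, and $N(t)$ is the firing rate. We write $L=V_F-V_R$. The network is
inhibitory if $b<0$ and excitatory if $b>0$. For inhibitory networks, relaxation to equilibrium at any coupling
strength has recently been proved in \cite{Inh}.

The excitatory case is different, because for every $b>0$ there are solutions which blow up in finite time
\cite{CCP}. The behaviour expected from simulations is listed by C\'aceres, Ca\~nizo and Ramos-Lora in
\cite[Sect. 1]{CCR}. For (\ref{model}) it says that there is a critical value $b_e$ such that:
\begin{enumerate}
\item[(A)] If $0<b<L$, there is one steady state, it is stable, and every solution converges to it or blows up.
\item[(B)] If $L<b<b_e$, there are two steady states, the lower one stable and the upper one unstable. Depending on
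$p_0$, solutions converge to the lower one or blow up.
\item[(C)] If $b>b_e$, there is no steady state and every solution blows up.
\end{enumerate}
The available results mostly concern the two ends of this picture. Global existence and convergence are known for small
$b$, under conditions that involve the initial datum \cite{CPSS,DIRT}, and Roux and Salort \cite{RS} proved that all
solutions blow up if $b$ is large enough. Sufficient conditions for having at least two steady states are given in
\cite{CCP}, and \cite{CCR} reduces stability to a criterion which is then checked numerically for the lower state.

In this paper we prove (A), (C) and the first sentence of (B), assuming throughout that $b>0$ and
\begin{equation}
\label{hyp}
0\le V_R<V_F .
\end{equation}
This means that the reset is not below the resting potential, and it includes the values $V_R=1$, $V_F=2$ of the
simulations in \cite{CCR}. In (A) we obtain the rate $e^{-t}$, an explicit time after which no blow-up can occur,
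and an explicit condition on $p_0$ for global existence with the best possible constant. At $b=b_e$ we show that
global solutions converge weakly. The second sentence of (B) has exceptions, starting with the upper steady state
itself. We prove it for data satisfying a one-sided inequality; for general data and $L\le b<b_e$ the
long-time behaviour remains open.

Our stability proof uses an idea from Segura's work on ratios of modified Bessel functions \cite{Seg} (see also \cite{Seg2}). There,
instead of estimating two solutions separately, one writes the equation satisfied by their ratio, and shows that an
inequality which holds at one end cannot be lost, because the corresponding curve can only be crossed in the
wrong direction; monotonicity and bounds are obtained together. In section \ref{steady} we apply this to the Riccati
equation for parabolic cylinder functions of complex order, which decides the stability of the steady states. In
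section \ref{dynamics} we find a ratio for the time-dependent problem whose nullcline is the firing rate. This
gives (A), while (C) follows from an identity along the curves that relax towards the nullcline.

\section{Steady states from the Riccati equation}
\label{steady}

For $\re\lambda>0$ and real $y$ let
\begin{equation}
\label{phi}
\phi_\lambda(y)=\frac{1}{\Gamma(\lambda)}\int_0^\infty s^{\lambda-1}e^{ys-s^2/2}\,ds
=e^{y^2/4}U(\lambda-\tfrac12,-y),
\end{equation}
where $U$ is the parabolic cylinder function, and let $\phi_0=1$. Differentiating and integrating by parts we get the
difference-differential system
\begin{equation}
\label{DDE}
\phi_\lambda'=\lambda\phi_{\lambda+1},\qquad \phi_{\lambda+1}'=y\phi_{\lambda+1}+\phi_\lambda .
\end{equation}
Hence $\phi_\lambda''-y\phi_\lambda'=\lambda\phi_\lambda$, and the ratio
$\rho_\lambda=\lambda\phi_{\lambda+1}/\phi_\lambda=\phi'_\lambda/\phi_\lambda$ satisfies
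\begin{equation}
\label{Riccati}
\rho_\lambda'=\lambda+y\rho_\lambda-\rho_\lambda^2 .
\end{equation}
Rescaling $s$ in (\ref{phi}) shows that $\phi_\lambda(y)\sim|y|^{-\lambda}$ and $\rho_\lambda(y)\sim\lambda/|y|$ as
$y\rightarrow-\infty$.

\begin{lemma}
\label{complex}
If $\re\lambda\ge\sigma>0$, then $\phi_\lambda$ has no real zeros and $\re\rho_\lambda\ge\rho_\sigma$. Therefore
$|\phi_\lambda|/\phi_\sigma$ is nondecreasing on $\mathbb R$.
\end{lemma}

\begin{proof}
Suppose first that $\re\lambda>\sigma$, and let $r=\re\rho_\lambda$. Near $-\infty$ we have $\phi_\lambda\neq0$ and
$r>\rho_\sigma$. As long as $\phi_\lambda\ne 0$, (\ref{Riccati}) gives
$$
r'=\re\lambda+yr-r^2+(\im\rho_\lambda)^2 .
$$
At a first point where $r=\rho_\sigma$ we would have $r'>\rho_\sigma'$, which is impossible for a curve arriving from
above. Thus $r>\rho_\sigma>0$, so that $|\phi_\lambda|$ increases and never reaches zero. The case
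$\re\lambda=\sigma$ follows by letting $\sigma$ increase to $\re\lambda$.
\end{proof}

For real $\gamma$ we define
\begin{equation}
\label{AG}
A_\lambda(\gamma)=\int_{V_R}^{V_F}\phi_\lambda(v-\gamma)\,dv,\qquad G(\gamma)=\gamma A_1(\gamma),
\end{equation}
and we denote by $\chi$ the indicator function of $(V_R,V_F)$. If $bN$ is replaced by the constant $\gamma$ in the
drift of (\ref{model}), the stationary density is
\begin{equation}
\label{pseudo}
p^\gamma(v)=\frac{e^{-(v-\gamma)^2/2}}{A_1(\gamma)}\int_{\max\{v,V_R\}}^{V_F}e^{(w-\gamma)^2/2}\,dw .
\end{equation}
It has mass one and solves $p'+(v-\gamma)p+\chi/A_1(\gamma)=0$. Thus, as in \cite{CCP}, the steady states of
(\ref{model}) are the densities $p^\gamma$ with $G(\gamma)=b$, and their firing rates are
$\gamma/b=1/A_1(\gamma)$.

\begin{theorem}
\label{count}
There exists $\gamma_e>0$ such that $G'>0$ in $[0,\gamma_e)$ and $G'<0$ in $(\gamma_e,+\infty)$, and
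$b_e=G(\gamma_e)>L=G(+\infty)$. Therefore (\ref{model}) has exactly one steady state if $b\le L$ or $b=b_e$, exactly
two if $L<b<b_e$, and none if $b>b_e$.
\end{theorem}

\begin{proof}
We have $A_1(\gamma)=\int_0^\infty e^{-\gamma s}g(s)\,ds$, with $g(s)=e^{-s^2/2}\int_{V_R}^{V_F}e^{vs}dv$. Since
$\coth x-1/x=I_{3/2}(x)/I_{1/2}(x)$,
$$
\frac{g'(s)}{s\,g(s)}=-1+\frac{V_F+V_R}{2s}+\frac{L^2}{4}\,\frac{I_{3/2}(x)}{xI_{1/2}(x)},\qquad x=\frac{Ls}{2}.
$$
The last ratio decreases to zero (this is the monotonicity of $xI_{\nu-1}(x)/I_\nu(x)$ in \cite{Seg} for $\nu=3/2$;
the ratio also equals $\sum_{k\ge1}2/(x^2+k^2\pi^2)$). The right-hand side therefore decreases from $+\infty$ to $-1$, and
there is $s_0>0$ such that $(s-s_0)g'(s)<0$ for all positive $s\neq s_0$. Integrating by parts,
$G(\gamma)=L+\int_0^\infty e^{-\gamma s}g'(s)\,ds$, and then, as in Laguerre's rule of signs,
$$
\frac{d}{d\gamma}\left(e^{\gamma s_0}G'(\gamma)\right)=\int_0^\infty s(s-s_0)g'(s)e^{-\gamma(s-s_0)}ds<0 .
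$$
So $G'$ vanishes at most once, and it changes from positive to negative if it does. Finally $G(0)=0$, and
$G(\gamma)=L+(V_F^2-V_R^2)/(2\gamma)+{\cal O}(\gamma^{-2})$ tends to $L$ from above, so that $G$ does have a maximum.
\end{proof}

We call a steady state $p^\gamma$ \emph{lower} if $\gamma<\gamma_e$ and \emph{upper} if $\gamma>\gamma_e$. For $b\le L$
the only steady state is lower.

\subsection{Stability of the steady states}

In this subsection only, we allow a delay $d\ge0$, that is, $bN(t-d)$ in place of $bN(t)$ in the drift. We use the
following criterion. Let $p^\gamma$ be a steady state, let $q(t,v)$ solve the linear equation obtained from
(\ref{model}) by freezing $bN=\gamma$ in the drift, with $q(0,\cdot)=(p^\gamma)'$, and let $\hat N_q$ be the Laplace
transform of its firing rate $N_q$. By \cite[Thm. 1.2]{CCR}, the function
$$
\Phi_d(\xi)=1+b\hat N_q(\xi)e^{-\xi d}
$$
is analytic in a neighbourhood of $\re\xi\ge0$, and $p^\gamma$ is linearly stable (perturbations of mass zero decay
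exponentially under the linearized equation) if and only if $\Phi_d$ has no zeros with $\re\xi\ge0$. It is also
proved in \cite{CCR} that $p^\gamma$ is linearly unstable if $N\mapsto1/A_1(bN)$ has slope larger than one at
$N=\gamma/b$, and that for $d=0$ linear stability implies local stability for the nonlinear equation.

\begin{theorem}
\label{stab}
Every lower steady state $p^\gamma$ is linearly stable for $d=0$, and also for all $d\ge0$ if $\gamma\le V_R$. Every
upper steady state is linearly unstable for all $d\ge0$.
\end{theorem}

\begin{proof}
The functions $\phi_\lambda$ are evaluated at $v-\gamma$, and $A_\lambda$ at $\gamma$. For $\re\xi>0$, integration by
parts and (\ref{DDE}) give
\begin{equation}
\label{lin}
\frac{d}{dt}\int q\,\phi_\xi\,dv=\xi\int q\,\phi_\xi\,dv-\xi A_{\xi+1}N_q(t).
\end{equation}
The same relation for the stationary solution $p^\gamma$, with $\xi+1$ in place of $\xi$, says that
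$\int p^\gamma\phi_{\xi+1}dv=(\gamma/b)A_{\xi+2}$. Taking Laplace transforms in (\ref{lin}),
$$
\xi A_{\xi+1}\hat N_q(\xi)=\int (p^\gamma)'\phi_\xi\,dv=-\xi\int p^\gamma\phi_{\xi+1}\,dv=-\xi\frac{\gamma}{b}A_{\xi+2},
$$
which is a form of the linear response formula going back to \cite{BH}. By continuity, for $\re\xi\ge0$,
$$
A_{\xi+1}\Phi_d(\xi)=\Delta(\xi):=A_{\xi+1}-\gamma e^{-\xi d}A_{\xi+2},\qquad \Delta(0)=G'(\gamma).
$$
Let $f_\xi(v)=\phi_{\xi+2}(v-\gamma)$. Eliminating $\phi_{\xi+1}$ with the second equation in (\ref{DDE}),
$$
\Delta(\xi)=f_\xi(V_F)-f_\xi(V_R)-\int_{V_R}^{V_F}\left(v-\gamma+\gamma e^{-\xi d}\right)f_\xi(v)\,dv .
$$
If $d=0$ or $\gamma\le V_R$, the factor in parentheses has modulus at most $v$. By Lemma \ref{complex},
$|f_\xi(v)|\le c f_0(v)$ for $v\le V_F$, where $c=|f_\xi(V_F)|/f_0(V_F)>0$. Then
$$
|\Delta(\xi)|\ge c\left(f_0(V_F)-f_0(V_R)-\int_{V_R}^{V_F}vf_0(v)\,dv\right)=c\,G'(\gamma),
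$$
which is positive for a lower state. Hence $\Phi_d$ has no zeros with $\re\xi\ge0$.

For an upper state, the slope of $1/A_1(bN)$ at $N=\gamma/b$ is $\gamma A_2/A_1=1-G'(\gamma)/A_1>1$.
\end{proof}

\begin{remark}
If $G'(V_R)\le0$, all the lower states have $\gamma\le V_R$ and are linearly stable for every delay, as expected in
\cite{CCR}. This is the case for $V_R=1$, $V_F=2$. Indeed, $\phi_1(y)=\sum a_ny^n$ with $a_0=\sqrt{\pi/2}$, $a_1=1$ and
$a_{n+1}=a_{n-1}/(n+1)$, and keeping the terms with $n\le4$,
$$
G'(1)=\int_0^1(\phi_1-\phi_1')\,dy=a_0-\sum_{n\ge1}\frac{n\,a_n}{n+1}<\frac{17}{30}\sqrt{\frac{\pi}{2}}-\frac34<0 .
$$
\end{remark}

\section{Convergence or blow-up}
\label{dynamics}

We return to (\ref{model}). The datum $p_0$ is a continuous probability density with $p_0(V_F)=0$, of class $C^1$ in
$(-\infty,V_R]$ and in $[V_R,V_F]$, and such that $p_0$ and $p_0'$ decay faster than any power. By
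\cite[Thm. 1.1]{CGGS} (see \cite[Sect. 1.4]{CR} for this class of data) there is a unique classical solution in a
maximal interval $[0,T^*)$, and if $T^*<\infty$ then $N$ is unbounded as $t\rightarrow T^*$; in this case we say
that the solution blows up. The functions $p\ge0$ and $N\ge0$ are continuous, $p(t,\cdot)$ has mass one, and for
$t>0$ the equation holds classically away from $V_R$, with $p_v(t,V_R^-)-p_v(t,V_R^+)=N(t)$. The representation by
heat potentials in \cite{CGGS} shows that $p$ and $p_v$ are bounded for $t\le T<T^*$. The decay in $v$ that we need
is checked in the Appendix.

Let $\ell(v)=\min\{V_F-v,L\}$, and define
\begin{equation}
\label{XY}
\begin{array}{l}
\displaystyle X(t,v)=-\int_v^{V_F}(p_w+wp)\,dw=p(t,v)-\int_v^{V_F}w\,p(t,w)\,dw,\\[10pt]
\displaystyle Y(t,v)=\int_v^{V_F}(\chi-bp)\,dw=\ell(v)-b\int_v^{V_F}p(t,w)\,dw .
\end{array}
\end{equation}
We will study the ratio $W=X/Y$. It is constant for a steady state, and for any solution $W(t,V_F^-)=N(t)$. A
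quantity like $Y$ is classical in the solvability theory of the supercooled Stefan problem \cite{FP}, and an
upper tail of the distribution is also the tool used for inhibitory networks in \cite{Inh}.

\subsection{Properties of the nullcline}

We write
$$
\D u=u_{vv}+(v-bN(t))u_v,\qquad [u_v]=u_v(t,V_R^-)-u_v(t,V_R^+).
$$

\begin{lemma}
\label{system}
For $t>0$ and $v\neq V_R$,
\begin{equation}
\label{eqXY}
Y_t=\D Y+v\chi,\qquad X_t=\D X+Nv\chi+NY-X .
\end{equation}
In addition, $X=Y=0$ at $v=V_F$, $-Y_v(t,V_F)=[Y_v]=1$ and $-X_v(t,V_F)=[X_v]=N$.
\end{lemma}

\begin{proof}
The last statements follow from $X_v=p_v+vp$ and $Y_v=bp-\chi$, which also give
\begin{equation}
\label{link}
Y_{vv}+vY_v=bX_v-v\chi .
\end{equation}
Let $Z=X-NY$. Then $Z_v=p_v+(v-bN)p+N\chi$ is continuous at $V_R$ and vanishes at $V_F$, and the equation reads
$p_t=Z_{vv}$. We integrate it over $(v,V_F)$ against $1$ and against $w$ (integrating first in $t$, the boundedness
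of $p_v$ allows us to reach $V_R$ and $V_F$), and obtain
$$
Y_t=bZ_v,\qquad X_t=Z_{vv}+vZ_v-Z .
$$
Substituting $Z=X-NY$ and using (\ref{link}) in both equations we get (\ref{eqXY}).
\end{proof}

It follows that, where $Y>0$ and $v\neq V_R$,
\begin{equation}
\label{eqW}
W_t=\D W+2\frac{Y_v}{Y}W_v+\left(1+\frac{v\chi}{Y}\right)\big(N(t)-W\big).
\end{equation}
The nullcline of the last term is $W=N(t)$, which is also the boundary value of $W$. By (\ref{hyp}), the ratio is
pulled towards it at a rate not smaller than one. This suggests comparing $W$ with the solutions of
\begin{equation}
\label{relax}
M'(t)=N(t)-M(t),
\end{equation}
which we call \emph{relaxation curves}. The next lemma says that a relaxation curve which bounds the ratio at one
time cannot cross the nullcline afterwards. We state it without dividing by $Y$, so that $Y$ may change sign.

\begin{lemma}
\label{main}
Let $M$ be a relaxation curve and $t_0\in[0,T^*)$.
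\begin{enumerate}
\item If $X\le MY$ for all $v$ at $t=t_0$, the same holds for all $t\in[t_0,T^*)$. In this interval $N\le M$ and $M$ is
nonincreasing.
\item If $X\ge MY$ for all $v$ at $t=t_0$, the same holds for all $t\in[t_0,T^*)$. In this interval $N\ge M$ and $M$ is
nondecreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=\pm(MY-X)$ and $\epsilon=\pm(M-N)$, with the upper sign in the first case. By Lemma \ref{system} and
(\ref{relax}),
$$
u_t=\D u-u+\epsilon(t)\,v\chi,\qquad u(t,V_F)=0,\qquad -u_v(t,V_F)=[u_v]=\epsilon(t).
$$
We know that $u(t_0,\cdot)\ge0$, and we must prove that $u\ge0$ and $\epsilon\ge0$ in $[t_0,t_1]$, for any
$t_1\in(t_0,T^*)$. The function $u$ is bounded for these times.

Choose a continuous function $\theta(v)$, positive for $v<V_F$, constant for $v\le V_R$ and of class $C^2$ in
$[V_R,V_F]$, with
$$
\theta'(V_R^+)=-2,\quad\theta(V_F)=0,\quad\theta'(V_F)=-1,\quad\theta''(V_F)<-V_F-b\max_{[t_0,t_1]}N .
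$$
Then $\D\theta-\theta+2v\chi$ is bounded, and it is negative near $V_F$. Hence there is a constant $C$ such that
$\D\theta-\theta+2v\chi\le C\theta$ for all $v\ne V_R$ and $t\in[t_0,t_1]$.

Let $\kappa\ge0$ be the smallest number such that $\epsilon(t)+\kappa e^{Ct}\ge0$ in $[t_0,t_1]$, and let
$\tilde u=u+\frac{\kappa}{2}e^{Ct}\theta$. Because $v\chi\ge0$,
$$
\tilde u_t-\D\tilde u+\tilde u\ge(\epsilon+\kappa e^{Ct})v\chi\ge0,\qquad[\tilde u_v]=\epsilon+\kappa e^{Ct}\ge0 .
$$
The maximum principle (Lemma \ref{mp} in the Appendix) gives $\tilde u\ge0$. Since $\tilde u$ vanishes at $V_F$,
$$
0\le-\tilde u_v(t,V_F)=\epsilon(t)+\frac{\kappa}{2}e^{Ct}.
$$
By the minimality of $\kappa$ we must have $\kappa=0$. Therefore $\epsilon\ge0$ and $u=\tilde u\ge0$, and the
monotonicity of $M$ follows from (\ref{relax}).
\end{proof}

The relaxation curves have a second use: in the variable $y=v-bM(t)$, which underlies the reduction to a Stefan
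problem in \cite{CGGS}, the drift does not depend on $N$. Precisely, if $f\in C^2$ and $f$, $f'$, $f''$ grow at most
polynomially as $y\rightarrow-\infty$, then (see the Appendix)
\begin{equation}
\label{test}
\frac{d}{dt}\int f(y)\,p\,dv=\int\big(f''(y)-yf'(y)\big)p\,dv-N\big(f(V_F-bM)-f(V_R-bM)\big).
\end{equation}

\begin{lemma}
\label{identity}
Let $M$ be a relaxation curve, $\bar v(t)=\int vp\,dv$, $\varphi(y)=\int_0^y\phi_1$ and
$$
H(t)=\int\varphi(v-bM(t))\,p(t,v)\,dv+\int_0^{M(t)}A_1(b\mu)\,d\mu .
$$
Then $\bar v-(b-L)M$ is a constant multiple of $e^{-t}$, and
\begin{equation}
\label{dH}
H'(t)=1-\frac{G(bM(t))}{b}.
\end{equation}
\end{lemma}

\begin{proof}
With $f(y)=y$ in (\ref{test}) we get $\bar v'=-\bar v+(b-L)N$, and the first statement follows. By (\ref{DDE}),
$\varphi''-y\varphi'=1$, so that the first term of $H$ has derivative $1-NA_1(bM)$. The second term has derivative
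$(N-M)A_1(bM)$, and the sum is $1-MA_1(bM)$.
\end{proof}

We say that a global solution \emph{converges weakly} to a steady state $p_*$, of rate $N_*$, if
$p(t,\cdot)\rightarrow p_*$ weakly as probability measures and $\int_t^{t+\tau}N\rightarrow\tau N_*$ for each $\tau>0$.

\begin{lemma}
\label{limit}
If $T^*=\infty$ and a relaxation curve has a finite limit $N_*$, then $N_*$ is the rate of a steady state, and the
solution converges weakly to this state.
\end{lemma}

\begin{proof}
By Lemma \ref{identity}, $\bar v$ is bounded. Since $|\varphi(v-bM)|\le C(1+V_F-v)$, the function $H$ is bounded too,
and (\ref{dH}) forces $G(bN_*)=b$. From $N=M'+M$ we see that $\int_t^{t+\tau}N$ is bounded in $t$ and tends to $\tau N_*$.

Let $F(t,k)=\int e^{iky}p\,dv$ and $B(k,M)=e^{-ikbM}(e^{ikV_F}-e^{ikV_R})$. By (\ref{test}),
$F_t+kF_k+k^2F=-NB$, and therefore
\begin{align*}
F(t,k)={}&e^{-k^2(1-e^{-2t})/2}F(0,ke^{-t})\\
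&-\int_0^te^{-k^2(1-e^{-2\tau})/2}B\big(ke^{-\tau},M(t-\tau)\big)N(t-\tau)\,d\tau .
\end{align*}
We have $|B(ke^{-\tau},M)|\le L|k|e^{-\tau}$, and the measures $N(t-\tau)\,d\tau$ converge to $N_*d\tau$ on bounded
intervals, with uniformly bounded mass on unit intervals. Thus $F(t,k)$ has a limit as $t\rightarrow\infty$ which
depends on the solution only through $N_*$. The steady state, with $M\equiv N_*$, gives the same limit, and
L\'evy's continuity theorem completes the proof.
\end{proof}

\subsection{Main results}

We begin with (A).

\begin{theorem}
\label{thmA}
Let $0<b<L$, let $p_*$ be the steady state and $N_*$ its rate, and put
$$
\mu_0=\max_{V_R\le v\le V_F}\left(b\int_v^{V_F}p_0(w)\,dw-(V_F-v)\right),\qquad
T_0=\log\left(1+\frac{\mu_0}{L-b}\right),
$$
so that $0\le\mu_0\le b$ and $T_0\le\log(L/(L-b))$. Then exactly one of the following holds:
\begin{enumerate}
\item The solution blows up, and $T^*\le T_0$.
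\item The solution is global, and there is a constant $C$ such that
$$
|N(t)-N_*|+\sup_v|p(t,v)-p_*(v)|\le Ce^{-t},\qquad t\ge0 .
$$
\end{enumerate}
In the second case, $\inf_vW(t_0,v)\le N(t)\le\sup_vW(t_0,v)$ whenever $t\ge t_0>T_0$.
\end{theorem}

\begin{proof}
We assume that $T^*>T_0$ and prove the second alternative.

First we show that the denominator of $W$ becomes positive. We have $Y\ge L-b>0$ for $v\le V_R$, and
$Y+v\ge V_F-b\ge L-b$ in $(V_R,V_F)$. Hence, by (\ref{eqXY}),
$$
Y_t-\D Y+Y\ge L-b,\qquad [Y_v]=1 .
$$
The function $\mu(t)=(\mu_0+L-b)e^{-t}-(L-b)$ satisfies $\mu'+\mu=-(L-b)$, is nonnegative in $[0,T_0]$ and vanishes at
$T_0$, and $Y(0,\cdot)+\mu_0\ge0$. Lemma \ref{mp}, applied to $Y+\mu$ up to $T_0$ and to $Y$ afterwards, gives $Y\ge0$
for $t\ge T_0$. At a zero of $Y$ with $t>T_0$ and $V_R<v<V_F$ we would have $Y_t=0$ and $\D Y\ge0$, contradicting
(\ref{eqXY}) because $v>0$. Thus $Y>0$ for $t>T_0$ and $v<V_F$.

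Now fix $t_0\in(T_0,T^*)$. The function $W(t_0,\cdot)$ is continuous, with finite limits $N(t_0)$ at $V_F$ and
$-\bar v(t_0)/(L-b)$ at $-\infty$, and so it is bounded. Let $m$ and $M$ be the relaxation curves which at $t_0$ equal
its infimum and its supremum. By Lemma \ref{main}, for $t\ge t_0$,
$$
mY\le X\le MY,\qquad m\le N\le M,
$$
with $m$ nondecreasing and $M$ nonincreasing. In particular $N$ is bounded, and $T^*=\infty$. By (\ref{relax}),
$$
M(t)-m(t)=\big(M(t_0)-m(t_0)\big)e^{-(t-t_0)} .
$$
The two curves therefore have a common limit $n$. Since $0\le Y\le L$, both $|N-n|$ and $\sup_v|X-nY|$ are
${\cal O}(e^{-t})$.

It remains to recover $p$. Let $\tilde p$ solve $\tilde p'+(v-bn)\tilde p+n\chi=0$ with $\tilde p(V_F)=0$, and let
$R=X-nY$ and $E(v)=e^{(v-bn)^2/2}$. Then $(E(p-\tilde p))_v=ER_v$, and integrating by parts
$$
p(t,v)-\tilde p(v)=R(t,v)+\frac{1}{E(v)}\int_v^{V_F}E'(w)R(t,w)\,dw .
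$$
As $\int_v^{V_F}|E'|\le E(v)+E(V_F)$ and $E\ge1$, we obtain $\sup_v|p-\tilde p|={\cal O}(e^{-t})$. The mean $\bar v$ is
bounded by Lemma \ref{identity}, so the densities $p(t,\cdot)$ are tight and $\tilde p$ has mass one. Hence $\tilde p$
is a steady state of rate $n$, and by Theorem \ref{count} we have $\tilde p=p_*$ and $n=N_*$.
\end{proof}

Since $T^*>0$, the first alternative is excluded when $\mu_0=0$:

\begin{corollary}
\label{global}
Let $0<b<L$. If $b\int_v^{V_F}p_0\le V_F-v$ for all $v\in[V_R,V_F]$, and in particular if $bp_0\le1$ in this interval,
the solution is global and converges exponentially to the steady state.
\end{corollary}

Next we prove (C), together with the critical case.

\begin{theorem}
\label{thmC}
For $b\ge b_e$ let $K=(V_F+|\bar v(0)|)/(b-L)$.
\begin{enumerate}
\item If $b>b_e$, every solution blows up, and
$$
T^*\le\frac{b}{b-b_e}\left(\varphi(V_F)-\int\varphi(v)p_0(v)\,dv+A_1(0)K\right).
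$$
\item If $b=b_e$, every solution either blows up or converges weakly to the steady state.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the relaxation curve with $M(0)=0$. Then $M\ge0$, and Lemma \ref{identity} gives
$(b-L)M(t)=\bar v(t)-e^{-t}\bar v(0)$, so that $M\le K$. Because $\varphi$ is increasing and $A_1$ is decreasing,
$H(t)\le\varphi(V_F)+A_1(0)K$. Integrating (\ref{dH}),
\begin{equation}
\label{integral}
\int_0^{T^*}\left(1-\frac{G(bM(t))}{b}\right)dt\le\varphi(V_F)-\int\varphi\,p_0\,dv+A_1(0)K .
\end{equation}
The integrand is at least $1-b_e/b$, and this proves the first part.

Let $b=b_e$, $T^*=\infty$ and $N_e=\gamma_e/b_e$. The integrand in (\ref{integral}) is a continuous function of
$M\in[0,K]$, positive except at $M=N_e$, and $M'\ge-K$. If $M(t)\ge N_e+2\delta$ with $\delta>0$, then $M\ge N_e+\delta$ in
$[t,t+\delta/K]$. If $M(t)\le N_e-2\delta$ and $t\ge\delta/K$, then $M\le N_e-\delta$ in $[t-\delta/K,t]$. Since the
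integral is finite, neither can happen for arbitrarily large $t$. Hence $M\rightarrow N_e$, and Lemma \ref{limit} applies.
\end{proof}

\begin{remark}
The first part does not need (\ref{hyp}). The same proof works for all $V_R<V_F$, with
$b_e=\sup_{\gamma>0}G(\gamma)\ge L$ and with $|V_F|$ in place of $V_F$ in $K$.
\end{remark}

For $b>L$ the function $Y$ changes sign, so that two-sided bounds for $W$ are not available in general. One side
is enough, however, to obtain the alternative.

\begin{theorem}
\label{thmB}
Let $L<b<b_e$, let $N_-<N_+$ be the rates of the two steady states, and let $t_0\in[0,T^*)$ and $M_0\in\mathbb R$.
\begin{enumerate}
\item If $X(t_0,\cdot)\le M_0Y(t_0,\cdot)$, the solution is global and converges weakly to a steady state, which is
the lower one if $M_0<N_+$.
\item If $X(t_0,\cdot)\ge M_0Y(t_0,\cdot)$, the solution blows up or converges weakly to a steady state, and it blows
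up if $M_0>N_+$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{main} to the relaxation curve with $M(t_0)=M_0$. In the first case $0\le N\le M\le M_0$ for $t\ge t_0$, so the
solution is global and $M$ decreases to a limit not larger than $M_0$. In the second case $M$ is nondecreasing, and it is
bounded above by Lemma \ref{identity}, because $\bar v\le V_F$ and $b>L$. If the solution is global, $M$ then has a
finite limit not smaller than $M_0$. In both cases Lemma \ref{limit} gives the weak convergence and shows that the
limit is $N_-$ or $N_+$.
\end{proof}

For instance, the second hypothesis holds with $t_0=M_0=0$ whenever $p_0$ is supported in $v\le0$. The theorem also
covers all the profiles (\ref{pseudo}), called pseudo-equilibria in \cite{CCR2}, and among them the upper state
separates the two behaviours:

\begin{corollary}
Let $L<b<b_e$ and $p_0=p^\gamma$. If $bN_-\le\gamma<bN_+$, the solution is global and converges weakly to the lower
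steady state. If $\gamma>bN_+$, it blows up.
\end{corollary}

\begin{proof}
The equation for $p^\gamma$ gives $X(0,v)=\ell(v)/A_1(\gamma)-\gamma\int_v^{V_F}p^\gamma$. With $M_0=\gamma/b$,
$$
M_0Y(0,v)-X(0,v)=\frac{G(\gamma)-b}{bA_1(\gamma)}\,\ell(v),
$$
and the sign of $G(\gamma)-b$ is given by Theorem \ref{count}.
\end{proof}

We have not been able to remove the one-sided hypothesis of Theorem \ref{thmB}. What is left of the alternative
between convergence and blow-up is the following statement.

\begin{conjecture}
If $0\le V_R<V_F$ and $L\le b<b_e$, every global solution of (\ref{model}) converges to a steady state.
\end{conjecture}

\subsection{Sharpness of the results}

The threshold in Theorem \ref{thmC} is exact, because for $b\le b_e$ the steady states are global solutions. The
conclusion of Theorem \ref{thmA} fails for every $b\in(L,b_e)$, where there are two steady states.

Both alternatives of Theorem \ref{thmA} occur for every $b\in(0,L)$, and the constant in Corollary \ref{global} cannot
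be improved. To see this we recall from \cite{CCP} that the solution blows up if
\begin{equation}
\label{ccp}
b\mu\int e^{\mu v}p_0(v)\,dv>e^{\mu V_F}-e^{\mu V_R}
\end{equation}
for some $\mu>\max\{V_F,1/b\}$. Integrating by parts, (\ref{ccp}) says that $\int e^{\mu v}Y(0,v)\,dv<0$, while the
hypothesis of Corollary \ref{global} is $Y(0,\cdot)\ge0$.

\begin{corollary}
For every $b>0$ and $\kappa>1$ there is a datum with $bp_0\le\kappa$ whose solution blows up.
\end{corollary}

\begin{proof}
For small $\delta>0$, choose $p_0$ with $bp_0\le\kappa$ everywhere and $bp_0=\kappa$ in $[V_F-\delta,V_F-\delta^3]$,
and take $\mu=\delta^{-2}$. The left-hand side of (\ref{ccp}) is at least
$\kappa(e^{-\delta}-e^{-1/\delta})e^{\mu V_F}$, which exceeds $e^{\mu V_F}$ if $\delta$ is small enough.
\end{proof}

\section*{Appendix}

We collect here the standard facts used in section \ref{dynamics}. The first is the weak maximum principle, allowing
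a corner at $V_R$.

\begin{lemma}
\label{mp}
Let $V\le V_F$, $c\in\mathbb R$ and $0\le t_0<t_1<T^*$. Let $u$ be bounded and continuous in
$[t_0,t_1]\times(-\infty,V]$. Suppose that for $t>t_0$ we have $u_t\ge\D u+cu$ classically at the points $v<V$,
$v\neq V_R$, and $[u_v]\ge0$ if $V_R<V$. If $u\ge0$ for $t=t_0$ and for $v=V$, then $u\ge0$.
\end{lemma}

\begin{proof}
Let $\zeta(v)=1+v^2+\ell(v)$, for which $[\zeta_v]=1$. Since $N$ is bounded in $[t_0,t_1]$, there is $C$ such that
$\D\zeta+c\zeta<C\zeta$. For $\delta>0$, the function $u^\delta=u+\delta e^{Ct}\zeta$ is positive for $t=t_0$, for $v=V$
and, uniformly in $t$, for large $|v|$. If it is not positive everywhere, consider a zero with the smallest possible
$t$, which is a minimum in $v$. It cannot be at $V_R$, because $[u^\delta_v]>0$. At any other point we would have
$u^\delta_t\le0\le\D u^\delta+cu^\delta$, whereas $u^\delta_t>\D u^\delta+cu^\delta$. Thus $u^\delta>0$, and we let
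$\delta\rightarrow0$.
\end{proof}

With respect to the decay, we have $p_t=\D p+p$ for $v<V_R$. For $j>1$ and $v<0$,
$$
\D|v|^{-j}+|v|^{-j}=\left(1-j-\frac{jbN}{|v|}+\frac{j(j+1)}{v^2}\right)|v|^{-j},
$$
which is negative for $t\le T<T^*$ and $v\le V$, if $V$ is negative enough. Lemma \ref{mp}, applied to
$C|v|^{-j}-p$ with $C$ large, shows that
\begin{equation}
\label{tail}
p(t,v)\le C_{j,T}(1+|v|)^{-j},\qquad 0\le t\le T .
\end{equation}
In particular, $X$ and $Y$ are bounded for $t\le T$.

Finally, if $h(t,v)$ is $C^1$ in $t$, $C^2$ in $v$ and vanishes for large $|v|$, two integrations by parts in
(\ref{model}) give
$$
\frac{d}{dt}\int hp\,dv=\int\big(h_t+h_{vv}-(v-bN)h_v\big)p\,dv-N\big(h(t,V_F)-h(t,V_R)\big).
$$
By (\ref{tail}) and a cutoff, this remains true when $h$ and these derivatives grow polynomially. Taking
$h=f(v-bM(t))$ and using (\ref{relax}) we obtain (\ref{test}).

\end{document}
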